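\documentclass[aip,rsi,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}

\title{Constant current source with noise below the Johnson limit for bias dependent noise measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A source that sets its current $I$ with a resistor at temperature $T$, and has a voltage $V_h$ available to do so, has a noise of at least $4k_BTI/V_h$. A room temperature circuit that avoids this limit and runs continuously is described. The load current is collected alternately on two capacitors, and each capacitor is compared with a dc reference before and after it is filled. Reset noise cancels, and the flicker noise of the amplifier is rejected. The output spectrum is derived in closed form. With ideal passive parts its low frequency floor is $4S_eI^2/(\eta V^2)$, where $S_e$ is the amplifier voltage noise, $V$ the capacitor swing and $\eta$ the fraction of time spent measuring. A matching lower bound is proved for any fixed switching schedule and any causal controller. For stated component specifications, the calculated noise from 1 to 20~Hz is below the resistor limit at equal voltage by factors of 75 at 10~$\mu$A, 23 at 100~$\mu$A and 2.5 at 1~mA. The work is theoretical: the circuit has not been built or simulated.
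\end{abstract}
\maketitle

\section{INTRODUCTION}

Resistance fluctuations are a standard probe of transport in disordered conductors and of defects in devices.\cite{Weissman} They are usually measured by passing a steady current through the sample and analyzing the voltage across it. Any fluctuation of that current adds to the signal. The source matters most in two situations: a) when the sample is cold, so that its own thermal noise is small, and b) when it is driven to a high bias or into a non-Ohmic regime of large differential resistance.

The conventional source is a battery with a ballast resistor. If the ballast drops a voltage $V_h$, its Johnson noise is
\begin{equation}
S=4k_BT\,I/V_h . \label{ballast}
\end{equation}
All spectral densities in this article are one-sided. At a given current, only a higher voltage or a colder resistor lowers this figure.

Active sources give a high output impedance without a high voltage. Ciofi \emph{et al.}\cite{Ciofi} used a battery reference to remove Zener noise. Talukdar \emph{et al.}\cite{Talukdar} combined JFET current limiters in modules and measured $3\times10^{-23}$~A$^2$/Hz at 10~$\mu$A, rising to $3.5\times10^{-21}$~A$^2$/Hz at 10~mA. They traced their floor to the current setting resistor. Later, Scandurra \emph{et al.}\cite{Scandurra} made a JFET source programmable, and Routoure \emph{et al.}\cite{Routoure} obtained $4\times10^{-23}$~A$^2$/Hz in a source for currents up to 1.5~mA. Mrozowski \emph{et al.}\cite{Mrozowski} reported $2.1\times10^{-20}$~A$^2$/Hz at 10~mA in a bipolar driver. In the nanoampere range, the instrument of Drung \emph{et al.}\cite{Drung} reaches the Johnson noise of its 3~G$\Omega$ network. All of these define the current with resistors. We therefore take Eq.~(\ref{ballast}), the best that this approach allows, as the figure to beat.

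The familiar ways of using a capacitor instead do not serve the purpose. A voltage ramp on a capacitor gives a precise current,\cite{Willenberg} but only until the ramp ends. A switched capacitor gives a permanent current $I=CV/\tau$ with clock period $\tau$.\cite{Gregoire} However, each packet carries two errors of variance $k_BTC$, which add up to $4k_BTC/\tau=4k_BTI/V$ again.

Several ingredients of our circuit are known. Cancelling reset noise by reading a capacitor twice is correlated double sampling,\cite{White,Enz} and switched integrators with such sampling are used to \emph{measure} small currents.\cite{Crescentini} Feedback on the transferred charge has been studied for cryogenic single-electron devices.\cite{Brandes,Fricke} Closest in concept, Lapi \emph{et al.}\cite{Lapi} measure packets of a few thousand electrons non-destructively in a CCD at 140~K. They propose a feedback controller but leave it outside the scope of their work.

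In this article we combine these ideas into a continuous source for the microampere to milliampere range, derive its noise, and prove that its floor is essentially optimal. We know of no earlier room temperature dc source for this range that has been shown, by analysis or measurement, to go below Eq.~(\ref{ballast}). The circuit is described in Section II. The spectrum, the comparison with other sources and the lower bound are given in Section III.

\section{SYSTEM DESIGN}

\subsection{Constant current source}

\subsubsection{Limit of resistive sensing}

A ballast, or a strongly self-biased JFET limiter, that drops a voltage $V_r$ has noise $S_a\ge4k_BTI/V_r$. Suppose that it is corrected by feedback from a sense resistor which drops $V$ and so has noise
\begin{equation}
S_J=4k_BTI/V .
\end{equation}
Even with a noiseless amplifier, a closed loop response $G(f)$ leaves
\begin{equation}
S=|1-G|^2S_a+|G|^2S_J\ \ge\ \Big(\frac1{S_a}+\frac1{S_J}\Big)^{-1}\ge\ \frac{4k_BTI}{V_r+V}.
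\end{equation}
The first inequality is the minimum over $G$. This is Eq.~(\ref{ballast}) with $V_h=V_r+V$, so it is the sensing element that has to be changed.

\subsubsection{Design, circuit, and working}

\begin{figure}
\begin{verbatim}
  + supply
     |
  limiter <------ trim ------ controller
     |                            ^
   load                           A2
     |                            ^
     X ---/ ---+--- /------------ Y ---/ --- ground
     |         |                      reset
     v        === C  (one of two)
     A1 --/ ---+--- /--- reference (-V)
               +--- /--- ground
\end{verbatim}
\caption{Schematic of the source. Slashes are switches. Each of the two capacitors has its own five plate switches.}
\label{circuit}
\end{figure}

The circuit is shown in Fig.~\ref{circuit}. A JFET limiter with a trim input drives the load, whose lower terminal is the node $X$. The load is everything between these two terminals, including a cable whose shield is returned to $X$.

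Time is divided into strokes $k\tau\le t<(k+1)\tau$. Two equal capacitors $C$ collect the load current in alternate strokes. The collecting capacitor has its top plate on $X$. Its bottom plate is driven from 0 to about $-V$ by a servo amplifier A1, which holds $X$ near ground. The input of A1 stays on $X$ permanently. A1 has one output stage for each capacitor, and the idle stage waits at 0~V, so that the changeover causes no large step.

The other capacitor has its top plate on the input node $Y$ of a null amplifier A2. With $w=\eta\tau/2$ and $0<\eta<1$, it goes through four steps during stroke $k$.

\begin{enumerate}
\item Its bottom plate is clamped to the reference $-V$, and the circuit settles.
\item The voltage of $Y$ is averaged over a window $w$ ending at $(k+\frac12)\tau$. This gives the final reading $u^{f}_{k-1}$ of the preceding stroke.
\item The reset switch closes, the bottom plate is grounded, and the reset switch opens. The circuit settles.
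\item The voltage of $Y$ is averaged over a window $w$ ending at $(k+1)\tau$. This gives the initial reading $u^{i}_{k+1}$ of the next stroke.
\end{enumerate}

Let $C_t=\kappa C$ be the sum of $C$ and the stray capacitance of the top plate and of $Y$. The error signal of stroke $k$ is
\begin{equation}
y_k=C_t\,(u^f_k-u^i_k).
\end{equation}
Its two windows are $3\tau/2$ apart, and it is available before stroke $k+2$ begins. During stroke $k$ the controller adds a constant current $c_k/\tau$, where
\begin{equation}
c_k=2c_{k-2}-c_{k-4}-2y_{k-2}+y_{k-4}. \label{law}
\end{equation}
This is the second order error feedback of noise shaping converters,\cite{Schreier} applied to each capacitor separately. It forces the mean of $y_k$ to zero, so the output current is
\begin{equation}
I=CV/\tau .
\end{equation}
The range is selected by $C$ and the fine setting by $\tau$. The reference is almost unloaded, since A1 has already brought the bottom plate to $-V$.

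\subsubsection{Charge balance}

We use the usual small signal model. Fluctuations about the periodic operating cycle are kept to first order, and the noise sources listed below are stationary and independent. The limiter has a high output impedance compared with the load, and its trim responds quickly compared with $\tau$. The load current in stroke $k$ is then
\begin{equation}
i(t)=I+a(t)+c_k/\tau, \label{current}
\end{equation}
where $a(t)$ is the noise of the limiter and its trim circuit. Switching transients that repeat in every cycle only shift $I$ and add lines at multiples of $1/(2\tau)$. They are omitted.

Let $Z^i_k$ and $Z^f_k$ be the total charge on the top plate and $Y$ during the two readings of stroke $k$. Without measurement errors,
\begin{equation}
Z^i_k=C_tu^i_k,\qquad Z^f_k=C_tu^f_k+CV. \label{Z}
\end{equation}
At the changeover that starts stroke $k$, let $b_k$ be the charge left on $Y$ and $h_k$ the charge left on $X$. These include all thermal noise and channel charge from the top plate switches.

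The top plate leaves $Y$ with charge $Z^i_k-b_k$. It joins $X$, receives the load charge $Q_k$, and leaves $h_{k+1}$ behind in place of $h_k$. It then rejoins $Y$, which now holds $b_{k+1}$. With $\xi_k=b_k-h_k$ and a leakage charge $L_k$, conservation of charge gives
\begin{equation}
Z^f_k-Z^i_k=Q_k+\xi_{k+1}-\xi_k+L_k. \label{balance}
\end{equation}

Equation (\ref{balance}) is the reason the circuit works. The charge left by the reset, with its $k_BTC$ noise, is present in both readings and drops out. The other switches only move charge from one stroke to the next. Their errors therefore cancel in a sum over strokes and do not accumulate as a random walk.

Let the changeovers occur at $k\tau+x_k$, and let $A_k$ be the integral of $a$ over stroke $k$. Then $Q_k=I\tau+A_k+c_k+I(x_{k+1}-x_k)$. Restoring the measurement errors in Eq.~(\ref{Z}), we obtain
\begin{align}
y_k&=A_k+c_k+n_k, \label{y}\\
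n_k&=C_t(e^f_k-e^i_k)+C(d^f_k-d^i_k)-CV\rho^f_k\nonumber\\
&\qquad+I(x_{k+1}-x_k)+L_k+\xi_{k+1}-\xi_k . \label{n}
\end{align}
The superscripts denote averages over the two windows. Here $e$ is the input noise of A2, $d$ is the series noise voltage due to dielectric loss, and $\rho=\delta V/V+\delta C/C$.

\subsection{Null amplifier}

\subsubsection{Motivation}

Once the Johnson noise is gone, the floor is set by A2. Its source is a capacitor, so a JFET input is appropriate. Because the reference is subtracted through the bottom plate, A2 sees a voltage near zero in both windows and needs no accurate gain. It must recover from the reset before each window opens. We include in $e$ the noise of the closed switches, of the series resistance of $C$, of losses in the stray capacitance, and of the digitizer.

\subsubsection{Rejection of flicker noise}

Write $\theta=\pi f\tau$, $f_l=f+l/\tau$ for integer $l$, and $\sinc x=\sin x/x$. For an error sequence $n_k$, let $N(f)$ be the spectral density of $n_k/\tau$. Uncorrelated errors of variance $\sigma^2$ then have $N=2\sigma^2/\tau$.

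The difference of two window averages has power response $4\sin^2(3\pi\nu\tau/2)\sinc^2(\pi\nu w)$ at frequency $\nu$. Sampling once per stroke folds all the $f_l$ onto $f$. Hence
\begin{equation}
N_e(f)=\Big(\frac{\kappa I}{V}\Big)^2\sum_l 4\sin^2\!\Big(\frac{3\pi f_l\tau}{2}\Big)\sinc^2(\pi f_lw)\,S_e(|f_l|). \label{Ne}
\end{equation}
For white $S_e$, averages over the disjoint windows are uncorrelated and have variance $S_e/(2w)$. This gives $N_e=2C_t^2S_e/(w\tau)=(4/\eta)(\kappa I/V)^2S_e$, so the weights in Eq.~(\ref{Ne}) sum to $4/\eta$. The weight of $l=0$ is at most $9\theta^2$. For an arbitrary spectrum and $f<1/(2\tau)$ it follows that
\begin{equation}
N_e(f)\le\Big(\frac{\kappa I}{V}\Big)^2\Big[\frac4\eta S_e^*+9\theta^2S_e(f)\Big], \label{Nebound}
\end{equation}
where $S_e^*$ is the supremum of $S_e(\nu)$ over $\nu\ge1/\tau-f$. The amplifier thus contributes its noise at the clock frequency and above. A $1/f$ term in $S_e(f)$ gives a contribution that vanishes as $f\to0$.

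\section{RESULTS}

\subsection{Noise spectrum}

Let $z=e^{2\pi if\tau}$ and define
\begin{equation}
D=(1-z^{-2})^2,\qquad H=1-D=2z^{-2}-z^{-4}.
\end{equation}
Equation (\ref{law}) reads $Dc=-Hy$. Substituting Eq.~(\ref{y}) and using $D+H=1$ gives
\begin{equation}
c=-H\,(A+n). \label{c}
\end{equation}
The loop is stable, since its response ends after four strokes. If the loop gain is $g$ instead of 1, the characteristic equation is $\zeta^2-2(1-g)\zeta+(1-g)=0$ with $\zeta=z^2$. Its roots lie inside the unit circle for $0<g<4/3$, and the response at zero frequency is independent of $g$. We take $g=1$.

Put $s=\sinc\theta$ and $s_l=\sinc(\pi f_l\tau)$. A component of $a(t)$ at $f_l$ appears in $A_k/\tau$ at the frequency $f$, with amplitude factor $\pm s_l$. Holding a sequence constant over each stroke multiplies its component at $f$ by $s$. All phases here are referred to the middle of the stroke.

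By Eqs.~(\ref{current}) and (\ref{c}), the component of $a$ at $f$ therefore reaches the load with factor $1-s^2H$. The components with $l\ne0$ arrive at $f$ with factors $\mp ss_lH$. Different frequencies of a stationary process are uncorrelated, so the time averaged spectrum of the load current for $f<1/(2\tau)$ is
\begin{equation}
S(f)=|1-s^2H|^2S_a(f)+s^2|H|^2\Big[\sum_{l\ne0}s_l^2S_a(|f_l|)+N(f)\Big]. \label{exact}
\end{equation}
This includes the fluctuations within each stroke. To bound it we use
\begin{gather*}
|D|=4\sin^22\theta\le16\theta^2,\qquad |H|^2=1+8\sin^22\theta\le1+32\theta^2,\\
\sum_{l\ne0}s_l^2=1-s^2\le\theta^2/3 .
\end{gather*}
These give $|1-s^2H|=|1-s^2+s^2D|\le49\theta^2/3$, whose square is less than $267\theta^4$.

The spectrum $N$ is the sum of $N_e$ and five further terms from Eq.~(\ref{n}). We bound them for $f\tau\le1/20$ and $\eta\ge0.8$. One preliminary remark is needed. If a noise source is present independently in each capacitor, the correlations of its error sequence vanish at odd lags. Its spectrum is then the mean of the spectra that a common source would give at $f$ and at $f+1/(2\tau)$.

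\emph{i) Reference and capacitance fluctuations.} These enter through one window. As in Eq.~(\ref{Ne}), the weights are $\sinc^2(\pi f_lw)$, and the white noise case shows that they sum to $\tau/w=2/\eta$. All folded frequencies are at least $f$, so
\[
N_\rho\le(2/\eta)\,I^2S_\rho^*,\qquad S_\rho^*=\sup_{\nu\ge f}S_\rho(\nu).
\]

\emph{ii) Clock.} This term is $I^2S_y(f)$, where $S_y$ is the spectrum of the fractional period error $(x_{k+1}-x_k)/\tau$.

\emph{iii) Dielectric loss.} For a loss tangent of at most $\tan\delta$, Nyquist's theorem gives $S_d(\nu)\le4k_BT\tan\delta/(2\pi\nu C)$ for each capacitor. With $\nu_m=f+m/(2\tau)$,
\[
N_d\le\frac{S_J\tan\delta}{\pi}\sum_m\frac{\sin^2(3\pi\nu_m\tau/2)\,\sinc^2(\pi\nu_mw)}{|\nu_m|\tau}.
\]
The term $m=0$ is at most $9\pi^2f\tau/4<1.12$. For the others, $|\nu_m|\tau\ge(|m|-0.1)/2$ and $w\ge0.4\tau$. Their sum is at most
\[
4\Big[\frac1{0.9}+\frac1{(0.2\pi)^2}\sum_{m\ge2}\frac1{(m-0.1)^3}\Big]<4\,[1.112+0.59]<6.81 .
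\]
Hence $N_d\le2.6\,S_J\tan\delta$. Only this small fraction of the Johnson noise survives.

\emph{iv) Leakage.} Let $I_\ell$ be the sum of the magnitudes of all leakage currents at $X$, $Y$ and the top plates, including the substrate currents of the switches. We assign them full shot noise. Charge leaking at a given instant enters at most one $y_k$, with a weight between 0 and 1. Thus $N_L\le2qI_\ell$, where $q$ is the elementary charge.

\emph{v) Changeover.} For uncorrelated $\xi_k$ of variance $\sigma_\xi^2$, the term is $(2\sigma_\xi^2/\tau)\,4\sin^2\theta\le8\theta^2\sigma_\xi^2/\tau$.

Let $S_a^*$ be the supremum of $S_a(\nu)$ over $\nu\ge1/\tau-f$. Collecting terms in Eq.~(\ref{exact}) gives the main result:
\begin{align}
\frac{S(f)}{1+32\theta^2}\le{}&267\theta^4S_a(f)+\frac{\theta^2}{3}S_a^*
+\Big(\frac{\kappa I}{V}\Big)^2\Big[\frac4\eta S_e^*+9\theta^2S_e(f)\Big]\nonumber\\
&+I^2\Big[\frac2\eta S_\rho^*+S_y(f)\Big]+2.6\,S_J\tan\delta+2qI_\ell+\frac{8\theta^2\sigma_\xi^2}{\tau}. \label{main}
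\end{align}
The Johnson noise of the limiter is suppressed by $\theta^2$, and its in-band flicker noise by $\theta^4$.

Suppose that the amplifier noise is white and that the strays, reference, clock, dielectric and insulation are ideal. Equation (\ref{exact}) then gives
\begin{equation}
S(0)=\frac{S_0}{\eta},\qquad S_0=\frac{4S_eI^2}{V^2}. \label{floor}
\end{equation}
This floor falls as $I^2$, whereas Eq.~(\ref{ballast}) falls only as $I$. Their ratio is $S_eIV_h/(\eta k_BTV^2)$, so the advantage grows as the current is reduced, until the other terms of Eq.~(\ref{main}) take over.

\subsection{Comparison with other sources}

We evaluate Eq.~(\ref{main}) for $T=300$~K, $V=10$~V, $\tau=250~\mu$s and $\eta=0.8$. The windows last 100~$\mu$s and the settling intervals 25~$\mu$s. The limiter drops 7~V, of which 4~V is across its resistor, and A1 is allowed a margin of 3~V. The circuit thus needs $V_h=20$~V in addition to the load voltage. We assume the following component specifications.

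\begin{itemize}
\item Limiter: twice the Johnson noise of its resistor, with a flicker corner at 100~Hz. Thus $S_a=[8k_BTI/(4\,{\rm V})]\,(1+100\,{\rm Hz}/f)$.
\item Null amplifier: $S_e^*=(2~{\rm nV})^2$/Hz, and $S_e(f)\le S_e^*(1+1\,{\rm kHz}/f)$ in the band. The JFET used in Ref.~\onlinecite{Talukdar} is quoted at 0.95~nV/$\sqrt{\rm Hz}$ at 1~kHz. The stray capacitance is 50~pF.
\item Reference and capacitors: $S_\rho\le4\times10^{-20}$/Hz above 1~Hz. This corresponds to 2~nV/$\sqrt{\rm Hz}$ on 10~V and calls for a battery reference.\cite{Boggs} Also $\tan\delta=2\times10^{-4}$.
\item Clock: $S_y\le10^{-20}$/Hz, which allows about 35~ps of uncorrelated jitter.
\item Switches and amplifier inputs: $I_\ell=30$~pA and $\sigma_\xi=2$~fC. For scale, the thermal charge noise of 50~pF is 0.46~fC.
\end{itemize}

With these specifications every term is largest at the top of the band from 1 to 20~Hz, where $\theta^2=2.47\times10^{-4}$. The terms are listed in Table~\ref{budget}.

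\begin{table}
\caption{Calculated terms of Eq.~(\ref{main}) at 20~Hz, in A$^2$/Hz. The totals include the factor $1+32\theta^2$ and are rounded up.}
\label{budget}
\begin{ruledtabular}
\begin{tabular}{lccc}
Current & 10 $\mu$A & 100 $\mu$A & 1 mA\\
$C$ & 250 pF & 2.5 nF & 25 nF\\
\colrule
Limiter & $1.51{\times}10^{-29}$ & $1.51{\times}10^{-28}$ & $1.51{\times}10^{-27}$\\
Null amplifier & $2.95{\times}10^{-29}$ & $2.13{\times}10^{-27}$ & $2.06{\times}10^{-25}$\\
Reference, capacitance & $1.0{\times}10^{-29}$ & $1.0{\times}10^{-27}$ & $1.0{\times}10^{-25}$\\
Clock & $1.0{\times}10^{-30}$ & $1.0{\times}10^{-28}$ & $1.0{\times}10^{-26}$\\
Dielectric loss & $8.6{\times}10^{-30}$ & $8.6{\times}10^{-29}$ & $8.6{\times}10^{-28}$\\
Leakage & $9.6{\times}10^{-30}$ & $9.6{\times}10^{-30}$ & $9.6{\times}10^{-30}$\\
Changeover & $3.16{\times}10^{-29}$ & $3.16{\times}10^{-29}$ & $3.16{\times}10^{-29}$\\
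\colrule
Total & $1.1{\times}10^{-28}$ & $3.6{\times}10^{-27}$ & $3.3{\times}10^{-25}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Current noise in A$^2$/Hz. The last column is the voltage that an ideal ballast at 300~K would need to equal the present design. The 10~mA entry is for ten independent 1~mA units.}
\label{compare}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Current & Ref.~\onlinecite{Talukdar} & Resistor limit & Present design & Equivalent\\
 & (measured) & ($V_h=20$ V) & (calculated) & ballast\\
\colrule
10 $\mu$A & $3{\times}10^{-23}$ & $8.3{\times}10^{-27}$ & $1.1{\times}10^{-28}$ & 1500 V\\
100 $\mu$A & $5.1{\times}10^{-23}$ & $8.3{\times}10^{-26}$ & $3.6{\times}10^{-27}$ & 460 V\\
1 mA & $6.2{\times}10^{-23}$ & $8.3{\times}10^{-25}$ & $3.3{\times}10^{-25}$ & 50 V\\
10 mA & $3.5{\times}10^{-21}$ & $8.3{\times}10^{-24}$ & $3.3{\times}10^{-24}$ & 50 V\\
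\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{compare} compares the totals with the measurements of Ref.~\onlinecite{Talukdar} and with Eq.~(\ref{ballast}). The calculated noise is two to five orders of magnitude below the former. The stricter comparison is with the resistor limit at the same voltage, which is undercut by factors of 75, 23 and 2.5 at the three lower currents.

A single unit loses this advantage above about 2.5~mA. For higher currents, isolated units with their own batteries and clocks can be connected in parallel, as the modules of Ref.~\onlinecite{Talukdar} are. Their currents and noise powers add, so the factor of 2.5 is retained.

The least certain specification is $S_\rho$, because it includes excess noise of the biased capacitors and their response to temperature fluctuations. The conclusion has a wide margin at low currents. The source stays below the resistor limit even if $\sqrt{S_\rho}$ is 25 times larger than assumed at 10~$\mu$A, or 8 times larger at 100~$\mu$A.

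\subsection{Lower bound for capacitive sensing}

It is natural to ask whether more capacitors, readings taken during charging, or a nonlinear controller could improve on Eq.~(\ref{floor}). Consider the following class of sources.

The load current is $I+a(t)+c(t)$, where $a$ is white Gaussian noise of density $S_a$. A fixed schedule divides the interval $[0,t]$ into sets $J_j$, each a finite union of intervals. During $J_j$ the current charges a capacitor $C_j$. This capacitor starts from an independent Gaussian reset charge $r_j$ of variance $k_BTC_j$. A capacitor that is reset and reused receives a new index. The nominal swings obey
\[
v_j=I|J_j|/C_j\le V .
\]
There are $M$ amplifiers, with independent white Gaussian noises $e_m$ of density $S_e$. At each moment each amplifier reads at most one capacitor, chosen by the schedule, against a noiseless reference. The correction $c$ is updated at discrete instants. It may be any function of earlier readings, provided that the delivered charge $Q(t)$ has finite variance.

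\emph{For every source in this class and every $t>0$,}
\begin{equation}
\frac{2\operatorname{Var}Q(t)}{t}\ \ge\ \Big(\frac1{S_a}+\frac1{2S_J}+\frac{M}{S_0}\Big)^{-1}. \label{lower}
\end{equation}
The left side tends to $S(0)$ at long times.

\emph{Proof.} We use a Cram\'er--Rao argument of the kind familiar from thermodynamic uncertainty relations.\cite{Dechant} Suppose that amplifier $m$ reads capacitor $j$ at time $t'$. Removing the nominal voltage and the contribution of $c$ from this reading leaves
\[
U_m(t')=\frac{r_j}{C_j}+\frac1{C_j}\int_{J_j\cap[0,t']}a\,dt''+e_m(t').
\]
By induction over the update instants, $c$ is a function of the $U_m$ alone. Define
\[
g_m(t')=\frac{I\,|J_j\cap[0,t']|}{C_j}-\frac{v_j}{2},
\]
with $g_m=0$ when the amplifier is idle. Then $|g_m|\le V/2$. Now put
\[
\Lambda=\frac{2I}{S_a}\int_0^ta\,dt'-\sum_j\frac{v_jr_j}{2k_BT}-\frac2{S_e}\sum_m\int_0^tg_me_m\,dt' .
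\]
White noise of one-sided density $S$ has correlation function $(S/2)\,\delta(t'-t'')$. Therefore
\[
\operatorname{Cov}\big(\Lambda,U_m(t')\big)=\frac{I\,|J_j\cap[0,t']|}{C_j}-\frac{v_j}2-g_m(t')=0 .
\]
Since $\Lambda$ and the $U_m$ are jointly Gaussian, $\Lambda$ is independent of all the $U_m$, and hence of $c$. It follows that
\[
\operatorname{Cov}(\Lambda,Q)=\operatorname{Cov}\Big(\Lambda,\int_0^ta\,dt'\Big)=It .
\]
Next, $\sum_jC_jv_j^2\le V\sum_jI|J_j|=VIt$, so that
\[
\operatorname{Var}\Lambda\le\frac{2I^2t}{S_a}+\frac{VIt}{4k_BT}+\frac{MV^2t}{2S_e}
=2I^2t\Big(\frac1{S_a}+\frac1{2S_J}+\frac M{S_0}\Big).
\]
The Cauchy--Schwarz inequality gives $\operatorname{Var}Q\ge(It)^2/\operatorname{Var}\Lambda$, which is Eq.~(\ref{lower}). This completes the proof.

With ideal parts, the circuit of Fig.~\ref{circuit} belongs to this class with $M=1$. By Eq.~(\ref{floor}), it exceeds the bound by the factor
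\[
\frac1\eta\Big(1+\frac{S_0}{S_a}+\frac{S_0}{2S_J}\Big).
\]
This tends to 1 as $\eta\to1$ and $S_0/S_a,\ S_0/S_J\to0$. The constant 4 in $S_0$ therefore cannot be lowered within the class. At 100~$\mu$A, with the white noise levels assumed above, the factor is 1.26 and the bound is $1.59\times10^{-27}$~A$^2$/Hz. The complete budget of Table~\ref{budget} is within a factor of 2.3 of this value.

\subsection{Use in noise measurements}

An Ohmic sample at temperature $T_s$ and voltage $V_s$ has its own thermal noise $4k_BT_sI/V_s$. The resistor limit exceeds this when $T_s/V_s<T/V_h$, which is 15~K/V here. Outside this regime a quieter source brings little benefit for such a sample.

As an example inside it, take a 1~M$\Omega$ sample at 4.2~K carrying 10~$\mu$A. Its thermal noise is $2.3\times10^{-28}$~A$^2$/Hz. Leaving aside the preamplifier, the background is $8.5\times10^{-27}$~A$^2$/Hz with an ideal 20~V ballast, and at most $3.4\times10^{-28}$~A$^2$/Hz with the present design. The background against which excess noise must be detected is thus 25 times lower.

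The improvement is confined to frequencies well below $1/\tau$. Near $f=1/(4\tau)$ the loop raises the noise power of the limiter by about an order of magnitude, and there are clock lines at multiples of 2~kHz. Both must be rejected by the anti-aliasing filter. The amplifiers also draw far more current than the load does in the low ranges, so the saving is in voltage and not in power.

\section{CONCLUSIONS}

The Johnson noise of the current setting resistor is not a necessary limit for a room temperature dc source. When the current is sensed by reading two capacitors before and after they are filled, the reset noise cancels and the remaining switch errors do not accumulate. The output noise is given by Eq.~(\ref{exact}) and bounded by Eq.~(\ref{main}). Its floor is set by the amplifier noise at the clock frequency, and Eq.~(\ref{lower}) shows that this floor is asymptotically optimal among capacitive sensing schemes with a fixed schedule. For the assumed components, the calculated noise is up to 75 times below that of an ideal resistor based source with the same voltage. These figures remain to be confirmed by a prototype, in which excess capacitor noise and recovery from the reset would be the first things to test.

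\end{document}
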